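\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\m}{\mathfrak m}
\newcommand{\ld}{\mathord{\backslash}}

\title{Holoids and Right Chain Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16W60; Secondary 06F05, 16K40, 16L30}
\keywords{Right chain ring, right invariant ring, right holoid, valuation,
ordered monoid, free field, Malcev--Neumann series.}

\begin{document}

\begin{abstract}
The nonzero principal right ideals of a right invariant right chain domain
form a linearly ordered monoid known as a right invariant right holoid. We
prove that every such holoid arises in this way, which is the one-sided form
of Krull's theorem on value groups. The domain can be found inside a free
field over any prescribed ground field. We also determine the monoids of
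principal right ideals of right invariant right chain rings with zero divisors.
\end{abstract}

\maketitle

\section{Introduction}

Divisibility in a valuation ring is described by an ordered algebraic
structure, and a basic task of valuation theory is to find out which
structures occur. Krull \cite{Kru} proved that every linearly ordered Abelian
group is the value group of a commutative valuation domain. The series rings
of Malcev \cite{Mal} and Neumann \cite{Neu} give the same conclusion for
arbitrary linearly ordered groups and invariant valuation rings of division
rings. New structures appear when the conditions are imposed on one side only,
that is, for domains whose right ideals are two-sided and form a chain. The
nonzero principal right ideals of such a domain $R$ form a linearly ordered
monoid $H(R)$, which is left cancellative but need not be right cancellative.
Jategaonkar \cite{Jat} constructed domains for which $H(R)$ is the additive
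monoid of all ordinals below a given power of $\omega$, and by Brungs
\cite{Bru} no other monoids occur in the right Noetherian case. Brungs and
T\"orner studied the monoids sharing the evident properties of $H(R)$ under
the name of \emph{right invariant right holoids}. They investigated how those
of finite rank are assembled from Archimedean layers and when the resulting
extensions split \cite{BT87}, and they proved a structure theorem \cite{BT89}.
Related monoids and their rings are treated in \cite{BT81,BT98,BT02}. To our
knowledge, it has remained open whether every right invariant right holoid
comes from a ring.

We show that this is so, without any assumption on rank, splitting or chain
conditions (Theorem~\ref{main}). The difficulty lies in relations $ab=b$ with
$a\neq1$. They create zero divisors in the monoid algebra, and in a domain they
force a copy of a whole valued subring into the residue division ring. We
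therefore do not build the ring layer by layer. We lift the holoid to a
submonoid of a free group and define the ring in one step, as a subring of the
free field. The Archimedean layers enter only afterwards, in an induction on the
complexity of rational expressions. Inductions of this kind go back to Hughes
\cite{Hug} and were developed in \cite{DGH,Gra}.

Section 2 fixes terminology and states the result on free fields that we use.
In Section 3 we lift a holoid to a free group and attach a real valuation to
each of its layers. The ring is defined in Section 4, and its right ideals are
determined in Section 5. Section 6 extends the result to rings with zero
divisors. Section 7 draws consequences for ideal theory, among them a version
of Jategaonkar's domains in which the well-ordered set of layers is replaced by
an arbitrary chain.

\section{Basic notions and notation}

Rings are associative with $1\neq0$, and $R^\times$ is the group of units of
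$R$. A ring is a \emph{right chain ring} if its right ideals are linearly
ordered by inclusion, and it is \emph{right invariant} if all its right ideals
are two-sided. It is enough to check either property on principal right
ideals. A right chain ring is local, and a right chain domain is right Ore.

In a monoid $H$ we write $a\leq b$ if $b\in aH$. Consider the following
conditions.
\begin{enumerate}
\item[(H1)] The relation $\leq$ is a linear order.
\item[(H2)] $Ha\subseteq aH$ for all $a\in H$.
\item[(H3)] $ab=ac$ implies $b=c$.
\item[(H3$_0$)] $ab=ac\neq0$ implies $b=c$.
\end{enumerate}
A \emph{right invariant right holoid}, or just a \emph{holoid}, is a monoid
satisfying (H1), (H2) and (H3). A \emph{holoid with zero} is a monoid with a
zero element $0\neq 1$ satisfying (H1), (H2) and (H3$_0$). In both cases $1$ is
the least element, we have $a\leq ab$ and $b\leq ab$, and $a\leq b$ implies
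$ca\leq cb$ and $ac\leq bc$.

\begin{lemma}\label{necessary}
Let $R$ be a right invariant right chain ring. Under multiplication of ideals,
its principal right ideals form a holoid with zero $H_0(R)$. If $R$ is a
domain, the nonzero ones form a holoid $H(R)$.
\end{lemma}

\begin{proof}
We have $aR\cdot bR=abR$, and $\leq$ is reverse inclusion. This gives (H1) and
(H2). Suppose $abR=acR\neq0$, where without loss of generality $c=bd$. Then
$ab(1-dr)=0$ for some $r$, so $1-dr$ is not a unit. As $R$ is local, $dr$ is a
unit, and $bR=cR$.
\end{proof}

A submonoid of a holoid is \emph{convex} if it is downward closed. The least
convex submonoid containing an element $c$ is
$$
H_c=\{a\in H\colon a\leq c^n\text{ for some }n\}.
$$
The next lemma is a version of H\"older's classical argument, cf.~\cite{Fuc}.

\begin{lemma}\label{holder}
Let $H$ be a holoid and $1\neq c\in H$. There is an order-preserving
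homomorphism $\chi$ from $H_c$ to the additive monoid of nonnegative reals with
$\chi(c)=1$.
\end{lemma}

\begin{proof}
By (H3) the powers of $c$ increase strictly. So for $a\in H_c$ there is a
greatest integer $\ell(a)\geq0$ with $c^{\ell(a)}\leq a$, and then
$a\leq c^{\ell(a)+1}$. The map $\ell$ preserves order, and
\begin{equation}\label{quasi}
\ell(a)+\ell(b)\leq\ell(ab)\leq\ell(a)+\ell(b)+2.
\end{equation}
The sequence $\ell(a^n)$ is superadditive and bounded by $n(\ell(a)+1)$, so
$\chi(a)=\lim_n\ell(a^n)/n$ exists. Clearly $\chi$ preserves order, $\chi(1)=0$
and $\chi(c)=1$. If $ab\leq ba$, then interchanging adjacent factors gives
$a^nb^n\leq(ab)^n\leq b^na^n$. If $ba\leq ab$, the reverse inequalities hold.
In either case \eqref{quasi} shows that $\ell((ab)^n)$ differs from
$\ell(a^n)+\ell(b^n)$ by at most $2$. Hence $\chi(ab)=\chi(a)+\chi(b)$.
\end{proof}

Let $k$ be a field, and let $<$ be a \emph{bi-order} on a group $G$, that is, a
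linear order invariant under left and right multiplication. The formal series
over $k$ with well-ordered support in $G$ form a division ring $k((G,<))$
containing the group algebra $kG$ \cite{Mal,Neu}. The least element of the
support of a product is the product of the least elements of the supports.
Free groups admit bi-orders. We will use the following case of Hughes'
uniqueness theorem \cite{Hug}; see also Lewin \cite{Lew}.

\begin{theorem}\label{hughes}
Let $<$ and $<'$ be bi-orders on a free group $L$. The division subrings
generated by $kL$ in $k((L,<))$ and in $k((L,<'))$ are isomorphic by a map
fixing $kL$ pointwise.
\end{theorem}

This division ring is the \emph{free field} of $L$ over $k$.

Finally, recall the \emph{multiset order}. If $W$ is a well-ordered set, a
finite multiset of elements of $W$ is made smaller by replacing one or more of
its members, each by finitely many (possibly no) smaller elements. This is a
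well-order on the finite multisets over $W$ \cite{DM}.

\section{Free covers}

Throughout Sections 3--5 we fix a holoid $H$, a field $k$, and a free group $G$
of rank at least $|H|$. We choose a bi-order $<$ on $G$. For a subgroup $L$ of
$G$, we let $D(L)$ be the division subring of $k((G,<))$ generated by $kL$, and
we put $D=D(G)$. For $t\in G$ we write $x^t=t^{-1}xt$, where $x$ is an element
of $D$ or a matrix over $D$.

\begin{lemma}\label{cover}
There are a submonoid $S$ of $G$, containing a free basis of $G$, and a
surjective homomorphism $v\colon S\to H$ such that for all $s,t\in S$
\begin{equation}\label{divide}
v(s)\leq v(t)\quad\text{implies}\quad s^{-1}t\in S.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega\supseteq H$ be a set with $|\Omega\setminus H|=|H|+\aleph_0$. For
$a\in H$, the map $h\mapsto ah$ is a bijection from $H$ onto $aH$, by (H3).
Since $\Omega\setminus H$ and $\Omega\setminus aH$ have the same cardinality,
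it extends to a permutation $\lambda_a$ of $\Omega$. Mapping a free basis of
$G$ onto $\{\lambda_a\colon a\in H\}$, we obtain an action of $G$ on $\Omega$.

Let $S$ consist of those $g\in G$ for which there is $a\in H$ with
$g\cdot h=ah$ for all $h\in H$, and put $v(g)=a$. Then $S$ is a submonoid
containing the basis, and $v$ is a surjective homomorphism. If $v(s)=a$ and
$v(t)=ab$, then $t\cdot h=abh=s\cdot(bh)$ for all $h\in H$. So
$s^{-1}t\cdot h=bh$, and $s^{-1}t\in S$.
\end{proof}

We fix such $S$ and $v$, and call $v(s)$ the \emph{value} of $s$. By
\eqref{divide}, the set $U=v^{-1}(1)$ is a subgroup of $G$. We put $K=D(U)$.
For a convex submonoid $C$ of $H$ we write $S_C=v^{-1}(C)$, and for $c\in S$ we
write $S_c=v^{-1}(H_{v(c)})$.

\begin{lemma}\label{conj}
Let $C$ be a convex submonoid of $H$ and $s,t\in S_C$.
\begin{enumerate}
\item If $v(s)\leq v(t)$, then $s^{-1}t\in S_C$.
\item $s^t\in S_C$.
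\item $U^t\subseteq U$ and $K^t\subseteq K$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $v(s^{-1}t)\leq v(s)v(s^{-1}t)=v(t)$. Since $v(t)\leq v(st)$,
(2) follows from (1). For $u\in U$ we have $v(t)v(u^t)=v(ut)=v(t)$, so
$u^t\in U$ by (H3). Hence $K^t=D(U^t)\subseteq K$.
\end{proof}

Notice that $s^t$ may lie in $U$ although $s$ does not. This happens exactly
when $v(s)v(t)=v(t)$ and $v(s)\neq1$.

A \emph{real valuation} of a division ring $E$ is a map
$w\colon E\to\mathbb R\cup\{\infty\}$ with $w^{-1}(\infty)=\{0\}$,
$w(xy)=w(x)+w(y)$ and $w(x+y)\geq\min\{w(x),w(y)\}$. Its valuation ring
$\{x\colon w(x)\geq0\}$ is local, with maximal ideal $\{x\colon w(x)>0\}$.

\begin{lemma}\label{layer}
Let $c\in S\setminus U$, and let $\chi$ be the homomorphism given by
Lemma~\ref{holder} for $v(c)$. There are division rings
$K\subseteq E_0\subseteq E\subseteq D$ with $S_c\subseteq E$, and a real
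valuation $w$ of $E$, such that for all $s,t\in S_c$:
\begin{enumerate}
\item $w(s)=\chi(v(s))$,
\item $w(x)=0$ for every nonzero $x\in E_0$,
\item if $w(s)=0$, then $s\in E_0$,
\item if $w(s)<w(t)$, then $v(s)<v(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{conj}(1), for $s,t\in S_c$ one of $s^{-1}t$ and $t^{-1}s$ lies in
$S_c$. So $S_c$ is a right Ore monoid, and $L=S_cS_c^{-1}$ is its group of
right fractions. The homomorphism $\chi\circ v$ therefore extends to a
homomorphism $\varphi\colon L\to\mathbb R$. Its kernel $L_0$ contains $U$. Put
$E=D(L)$ and $E_0=D(L_0)$.

Define a second bi-order on $L$ by letting $g<'h$ if $\varphi(g)<\varphi(h)$,
or if $\varphi(g)=\varphi(h)$ and $g<h$. The group $L$ is free, so
Theorem~\ref{hughes} gives an embedding $\theta\colon E\to k((L,<'))$ fixing
$kL$. For $0\neq x\in E$ put
$$
w(x)=\varphi\bigl(\min\nolimits_{<'}\operatorname{supp}\theta(x)\bigr).
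$$
Since $\varphi$ preserves the order $<'$, this is a real valuation, and it
satisfies (1). The series supported in $L_0$ form a division ring containing
$kL_0$, and hence containing $\theta(E_0)$. This proves (2). Statement (3) is
clear, and (4) holds because $\chi$ preserves order.
\end{proof}

We refer to $E_0$, $E$ and $w$ as the \emph{layer} of $c$.

\section{The ring of a holoid}

We will describe our ring by inverses of matrices, in the way that is usual for
rational closures, cf.~\cite{Coh}.

\begin{definition}\label{admissible}
A square matrix over $D$ is \emph{admissible} if it is given in the form
\begin{equation}\label{form}
A=B-\sum_{i=1}^r s_iA_i,
\end{equation}
where $r\geq0$, $s_i\in S\setminus U$, the $A_i$ are matrices over $K$, and $B$
is an invertible matrix over $K$. We call $s_1,\dots,s_r$ the \emph{letters}
and $r$ the \emph{length} of $A$.
\end{definition}

Letters and length always refer to the given presentation. Since
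$B^{-1}s_iA_i=s_i(B^{-1})^{s_i}A_i$, we can write $A=B(I-N)$, where $I-N$ is
admissible with the same letters and with the identity matrix in place of $B$.

Suppose that all these letters lie in $S_c$, for some $c\in S\setminus U$, and
let $E_0,E,w$ be the layer of $c$. Then we write $N=N_0+N_1$, where $N_0$
collects the terms with $w(s_i)=0$ and $N_1$ those with $w(s_i)>0$.

\begin{lemma}\label{invertible}
Every admissible matrix $A$ is invertible over $D$. If its letters lie in
$S_c$, then the entries of $A^{-1}$ lie in the valuation ring of the layer
of $c$.
\end{lemma}

\begin{proof}
We may assume $A=I-N$. Suppose that the letters lie in $S_c$ and that $I-N_0$
is invertible over $D$. Its entries lie in the division ring $E_0$, and so do
the entries of $P=(I-N_0)^{-1}$. We have
\begin{equation}\label{factor}
I-N=(I-N_0)(I-PN_1).
\end{equation}
All entries of $PN_1$ lie in the maximal ideal of the valuation ring of $w$.
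Hence both factors in \eqref{factor} are invertible over that ring, and so
is $A$.

The first assertion now follows by induction on the length. The case $r=0$ is
trivial. For $r>0$ take for $c$ a letter of greatest value. Then $w(c)=1$, so
$I-N_0$ is shorter than $A$ and is invertible. Once the first assertion is
known, the preceding paragraph proves the second for every $c$.
\end{proof}

\begin{lemma}\label{conj-matrix}
If $A$ is admissible with letters $s_1,\dots,s_r$ and $t\in S$, then $A^t$ is
admissible, its letters being those $s_i^t$ that do not lie in $U$.
\end{lemma}

\begin{proof}
Let $A$ be as in \eqref{form}, and put $Y=\{i\colon s_i^t\in U\}$. Then
$$
A^t=\Bigl(B-\sum_{i\in Y}s_iA_i\Bigr)^{t}-\sum_{i\notin Y}s_i^tA_i^t.
$$
By Lemma~\ref{conj}, the first summand and all the $A_i^t$ are matrices over
$K$, and $s_i^t\in S$. The first summand is conjugate to an admissible matrix.
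By Lemma~\ref{invertible} it is invertible over $D$, and therefore over $K$.
\end{proof}

\begin{definition}\label{ring}
A \emph{fraction} is an expression $p=uA^{-1}u'$, where $A$ is admissible, $u$
is a row over $K$, and $u'$ is a column over $K$. Its letters and its length are
those of $A$. We let $R$ be the set of elements of $D$ represented by
fractions, and put
$$
\m=\{0\}\cup\bigcup_{s\in S\setminus U}sR.
$$
\end{definition}

Replacing $u'$ by $B^{-1}u'$, we may always assume $A=I-N$. The entries of
$A^{-1}$ are fractions, and the fractions of length $0$ represent exactly the
elements of $K$. By Lemma~\ref{conj-matrix}, if $p$ is a fraction and $t\in S$,
then $p^t$ is a fraction that is no longer than $p$.

\begin{lemma}\label{basic}
The following hold.
\begin{enumerate}
\item $R$ is a subring of $D$ containing $K$ and $S$.
\item $R^s\subseteq R$ for $s\in S$. The sets $sR$, for $s\in S$, form a chain
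of two-sided ideals. In particular, $\m$ is an ideal.
\item $R^\times+\m\subseteq R^\times$. In particular, $\m$ contains no unit.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $p=uA^{-1}u'$ and $q=\tilde u\tilde A^{-1}\tilde u'$ be fractions, and
let $s\in S\setminus U$. The matrices
$$
\begin{pmatrix}A&0\\0&\tilde A\end{pmatrix},\qquad
\begin{pmatrix}A&-u'\tilde u\\0&\tilde A\end{pmatrix},\qquad
\begin{pmatrix}1&-s\\0&1\end{pmatrix}
$$
are admissible. The first gives a fraction for $p-q$. The upper right block of
the inverse of the second is $A^{-1}u'\tilde u\tilde A^{-1}$, which gives a
fraction for $pq$. The inverse of the third has $s$ as an entry. Finally,
$U\subseteq K\subseteq R$.

(2) We have already seen that $R^s\subseteq R$. Hence $Rs=sR^s\subseteq sR$. If
$v(s)\leq v(t)$, then $tR\subseteq sR$ by \eqref{divide}.

(3) It suffices to invert $1-sp$ in $R$, for $s\in S\setminus U$ and
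$p=uA^{-1}u'$ with $A$ as in \eqref{form}. The matrix
$$
\begin{pmatrix}1&-su\\-u'&A\end{pmatrix}
=\begin{pmatrix}1&0\\-u'&B\end{pmatrix}
-s\begin{pmatrix}0&u\\0&0\end{pmatrix}
-\sum_{i=1}^r s_i\begin{pmatrix}0&0\\0&A_i\end{pmatrix}
$$
is admissible, hence invertible over $D$. So the Schur complement $1-sp$ of $A$
is nonzero, and $(1-sp)^{-1}$ is the upper left entry of the inverse matrix.
It therefore belongs to $R$.
\end{proof}

\section{Principal right ideals}

It remains to prove that every nonzero element of $R$ is the product of an
element of $S$ and a unit. We will expand the element in its highest layer and
pass to the leading coefficient. That coefficient may involve many more letters
than the original fraction, so we need a measure of complexity which tolerates
this.

A \emph{word} is an expression $sp_1\cdots p_j$, where $s\in S$, $j\geq0$, and
the $p_i$ are fractions. We call $s$ its \emph{prefix}. Its \emph{letters} are
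the prefix and the letters of the $p_i$. Its \emph{type} is the multiset of the
lengths of the $p_i$. The \emph{complexity} of a finite sum of words is the
multiset of the types of its words. Types are well-ordered by the multiset
order over the natural numbers, and complexities by the multiset order over
types. Words are multiplied by the rule
\begin{equation}\label{product}
(sp_1\cdots p_j)(tq_1\cdots q_l)=(st)\,p_1^t\cdots p_j^t\,q_1\cdots q_l,
\end{equation}
under which no fraction becomes longer.

\begin{lemma}\label{normal-form}
Let $C$ be a convex submonoid of $H$, and let $x\neq0$ be represented by a sum
of words all of whose letters lie in $S_C$. Then $x\in sR^\times$ for some
$s\in S_C$.
\end{lemma}

\begin{proof}
We use induction on the complexity of the sum, for all $C$ at once. Multiply
the sum on the left by the inverse of a prefix of least value. By
Lemma~\ref{conj}(1) the new prefixes lie in $S_C$, and the complexity does not
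change. So we may assume that one of the prefixes is $1$.

If all letters lie in $U$, then $x\in K^\times$ and we take $s=1$. Otherwise,
let $c$ be a letter of greatest value, and let $\chi$ and $E_0,E,w$ be as in
Lemma~\ref{layer}. All letters lie in $S_c$, and $S_c\subseteq S_C$. The set
$C_0=\chi^{-1}(0)$ is a convex submonoid of $H$, and
$$
S_{C_0}=\{s\in S_c\colon w(s)=0\}\subseteq E_0.
$$
Call a fraction \emph{flat} if its letters lie in $S_{C_0}$. A flat fraction
represents an element of $E_0$. If $p$ is flat and $t\in S_c$, then $p^t$ is
flat, by Lemmas~\ref{conj}(2) and~\ref{conj-matrix} and because conjugation by
$t$ preserves $w$. Call a word \emph{homogeneous of degree $\gamma$} if its
fractions are flat and its prefix $s$ satisfies $s\in S_c$ and $w(s)=\gamma$.

Consider the ring
$$
O=\{y\in R\cap E\colon w(y)\geq0\}.
$$
It contains $S_c$ and, by Lemma~\ref{invertible}, all fractions with letters in
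$S_c$. In particular $x\in O$, and we put $\rho=w(x)$. For $t\in S_c$ we have
$O^t\subseteq O$. So the sets $tO$, for $t\in S_c$, form a chain of two-sided
ideals of $O$, and
$$
T=\bigcup\{tO\colon t\in S_c,\ w(t)>\rho\}
$$
is an ideal of $O$. Every $z\in T$ satisfies $w(z)>\rho$.

\medskip
\noindent\emph{Claim 1. Each word of our sum which is not homogeneous is
congruent modulo $T$ to a finite sum of homogeneous words of smaller type.}

\medskip
Let $p=u(I-N)^{-1}u'$ be a fraction of length $r$ which occurs in the word and
is not flat. Write $N=N_0+N_1$ and $P=(I-N_0)^{-1}$ as in Section 4. By
\eqref{factor}, for every $n$,
$$
(I-N)^{-1}=\sum_{l=0}^{n-1}(PN_1)^lP+(PN_1)^n(I-N)^{-1}.
$$
Let $d$ be a letter of least value among those of $N_1$, so that $w(d)>0$. The
entries of $PN_1$ lie in $dO$, and hence those of $(PN_1)^n$ lie in $d^nO$.
Choosing $n$ with $nw(d)>\rho$, we get
$$
p\equiv\sum_{l=0}^{n-1}u(PN_1)^lPu'\pmod T.
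$$
The right-hand side is a finite sum of products whose factors are elements of
$S_c$, elements of $K$, and entries of $P$. Factors of the last two kinds are
flat fractions of length less than $r$.

Make this substitution for every fraction of the word that is not flat, and
multiply out using \eqref{product}. All resulting words are homogeneous. In each
of them, at least one fraction has been replaced by finitely many shorter ones,
and no fraction has become longer. So their types are smaller, and Claim 1
follows.

\medskip
Thus $x$ is congruent modulo $T$ to a sum of homogeneous words. For each degree
$\gamma$ occurring in this sum, choose a prefix $m_\gamma$ of least value among
the words of degree $\gamma$. The sum of these words is $m_\gamma x_\gamma$,
where $x_\gamma$ is obtained by replacing each prefix $s$ with
$m_\gamma^{-1}s\in S_{C_0}$. So $x_\gamma$ is a sum of words all of whose
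letters lie in $S_{C_0}$. In particular, $x_\gamma\in E_0\cap O$.

\medskip
\noindent\emph{Claim 2. The degree $\rho$ occurs, $x_\rho\neq0$, and
$x\in m_\rho x_\rho+T$.}

\medskip
By Lemma~\ref{layer}(2), either $x_\gamma=0$ or $w(m_\gamma x_\gamma)=\gamma$.
Hence $w(\sum_\gamma m_\gamma x_\gamma)$ is the least $\gamma$ with
$x_\gamma\neq0$. It also equals $\rho$, because the sum differs from $x$ by an
element of $T$. The terms with $\gamma>\rho$ lie in $T$. This proves Claim 2.

\medskip
\noindent\emph{Claim 3. The sum $x_\rho$ has smaller complexity than the sum
representing $x$.}

\medskip
If some word was replaced by means of Claim 1, the complexity dropped at that
point, and omitting words or changing prefixes does not raise it. Otherwise all
fractions in the original sum are flat. As $w(c)=1$, the letter $c$ is then a
prefix. So the sum contains a word of degree $1$, as well as a word of degree
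$0$, namely the one with prefix $1$. At least one of the two is omitted in
passing to $x_\rho$. This proves Claim 3.

\medskip
We apply the induction hypothesis to $x_\rho$ and $C_0$. It gives $x_\rho=s'e$
with $s'\in S_{C_0}$ and $e\in R^\times$. Put $s=m_\rho s'$. Then
$s\in S_c\subseteq S_C$ and $w(s)=\rho$. By Claim 2, $x=se+ty$ for some $y\in R$
and $t\in S_c$ with $w(t)>\rho$. By Lemma~\ref{layer}(4) we have $v(s)<v(t)$,
so $s^{-1}t\in S\setminus U$. Therefore
$$
x=s(e+s^{-1}ty)\in s(R^\times+\m)\subseteq sR^\times,
$$
by Lemma~\ref{basic}(3).
\end{proof}

\begin{theorem}\label{main}
A monoid $H$ is isomorphic to $H(R)$ for some right invariant right chain
domain $R$ if and only if $H$ is a right invariant right holoid. In that case,
for any field $k$ and any free group $G$ of rank at least $|H|$, one can take
for $R$ a $k$-algebra whose division ring of right fractions is the free field
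of $G$ over $k$.
\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{necessary}. Conversely, let $H$ be a holoid and let $R$
be the ring of Definition~\ref{ring}. It is a $k$-subalgebra of $D$, hence a
domain. A fraction is a word with prefix $1$, so Lemma~\ref{normal-form} with
$C=H$ shows that the nonzero principal right ideals of $R$ are the $sR$ with
$s\in S$. By Lemma~\ref{basic}(2), $R$ is a right invariant right chain domain.

If $v(s)=v(t)$, then $s^{-1}t\in U$ and $sR=tR$. If $v(s)<v(t)$, then
$s^{-1}t\in\m$ is not a unit, and $sR\neq tR$. So $v(s)\mapsto sR$ is a
well-defined bijection from $H$ onto $H(R)$. It is multiplicative because
$sR\cdot tR=stR$.

Finally, the right fractions of the right Ore domain $R$ form a division
subring of $D$. It contains $k$ and a free basis of $G$, so it equals $D$.
\end{proof}

\section{Holoids with zero}

To treat rings with zero divisors, we show that every holoid with zero arises
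from a holoid by collapsing an upward closed set. For commutative monoids this
approach is due to Shores \cite{Sho}. The monoid used below is a case of Rump's
self-similar closure \cite{Rum}, and we include a direct proof of the properties
we need.

\begin{lemma}\label{unzero}
Let $H$ be a holoid with zero. There are a holoid $\widetilde H$ and a
homomorphism $\pi\colon\widetilde H\to H$ such that every nonzero element of
$H$ has exactly one preimage.
\end{lemma}

\begin{proof}
Put $X=H\setminus\{0\}$. For $a\leq b$ in $X$, let $a\ld b$ be the unique
element with $a(a\ld b)=b$; it lies in $X$. Let $\widetilde H$ be the monoid
with generators $[a]$, for $a\in X$, and relations
$$
[1]=1,\qquad [a][b]=[ab]\quad\text{whenever }ab\neq0.
$$
Define $\pi$ by $\pi([a])=a$. If $a_1\cdots a_n=a\neq0$, then all partial
products are nonzero, and $[a_1]\cdots[a_n]=[a]$. So $[a]$ is the only preimage
of $a$. We verify the three axioms.

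\medskip
\noindent\emph{Axiom} (H3). For a finite sequence $\sigma$ over $X$, let
$[\sigma]$ be the corresponding product in $\widetilde H$. For $a\in X$ define
$\delta_a(\sigma)\in\widetilde H$ recursively, by $\delta_a(\emptyset)=1$ and
$$
\delta_a(b,\sigma)=
\begin{cases}
[a\ld b][\sigma]&\text{if }a\leq b,\\
\delta_{b\ld a}(\sigma)&\text{if }b<a.
\end{cases}
$$
We claim that no $\delta_a$ changes when a defining relation is applied to its
argument. By the recursion and induction on the position, it suffices to
consider a relation applied at the beginning. Since $\delta_1(\sigma)=[\sigma]$,
we have $\delta_a(1,\sigma)=\delta_a(\sigma)$ for all $a$. Now let $bc\neq0$,
and compare $\delta_a(b,c,\sigma)$ with $\delta_a(bc,\sigma)$.

\emph{Case 1.} $a\leq b$. Then $(a\ld b)c=a\ld(bc)$, and both are equal to
$[a\ld(bc)][\sigma]$.

\emph{Case 2.} $b<a$ and $d=b\ld a\leq c$. Then $a\leq bc$ and
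$a\ld(bc)=d\ld c$. Both are equal to $[d\ld c][\sigma]$.

\emph{Case 3.} $b<a$ and $c<d=b\ld a$. Then $bc<a$ and $(bc)\ld a=c\ld d$. Both
are equal to $\delta_{c\ld d}(\sigma)$.

So $\delta_a$ is a well-defined map on $\widetilde H$. It satisfies
$\delta_a([a]x)=x$. Hence every generator, and therefore every element, can be
cancelled on the left.

\medskip
\noindent\emph{Axiom} (H1). If $a\leq b$, then $[b]y=[a][a\ld b]y$. So $[a]x$
and $[b]y$ are comparable whenever $x$ and $[a\ld b]y$ are. By induction on the
total number of factors, any two elements are comparable. If $x=xyz$, then
$yz=1$ by (H3). This gives $\pi(y)=1$, and so $y=1$. Thus $\leq$ is
antisymmetric.

\medskip
\noindent\emph{Axiom} (H2). It suffices to show that
$[a][b]\in[b]\widetilde H$ for $a,b\in X$. If $b\leq a$, this follows from
$[a]=[b][b\ld a]$. If $a\leq b$, put $c=a\ld b$. Then $c\leq b$, and
$[a][b]=[a][c][c\ld b]=[b][c\ld b]$.
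\end{proof}

\begin{theorem}\label{main-zero}
Let $H$ be a monoid with zero and let $k$ be a field. The following are
equivalent:
\begin{enumerate}
\item $H$ is a holoid with zero.
\item $H\cong H_0(Q)$ for some right invariant right chain ring $Q$.
\item $H\cong H_0(R/\mathfrak a)$ for some right invariant right chain domain
$R$ which is a $k$-algebra, and some proper ideal $\mathfrak a$ of $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Lemma~\ref{necessary}. Assume
(1), and take $\widetilde H$ and $\pi$ from Lemma~\ref{unzero}. By
Theorem~\ref{main} we may identify $\widetilde H$ with $H(R)$ for a suitable
$k$-algebra $R$. The set $Z=\pi^{-1}(0)$ is upward closed and does not contain
$1$. Let $\mathfrak a$ be the union of $\{0\}$ and all the ideals belonging to
$Z$. Each member of $H(R)\setminus Z$ contains $\mathfrak a$ properly. So the
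nonzero principal right ideals of $R/\mathfrak a$ correspond bijectively to the
members of $H(R)\setminus Z$, and a product of two of them is zero exactly when
the corresponding product lies in $Z$. Hence $\pi$ induces an isomorphism
$H_0(R/\mathfrak a)\cong H$.
\end{proof}

\section{Applications}

By Theorem~\ref{main}, a single division ring serves all holoids of bounded
size.

\begin{cor}
Let $\kappa$ be an infinite cardinal, and let $D$ be the free field of the free
group of rank $\kappa$ over a field. Every holoid of cardinality at most
$\kappa$ is isomorphic to $H(R)$ for a right invariant right chain domain $R$
with division ring of right fractions $D$.
\end{cor}

Let $Q$ be a right invariant right chain ring. Each ideal of $Q$ is the union
of the principal right ideals it contains. So the ideals correspond to the
nonempty upward closed subsets of $H_0(Q)$, and the product of two ideals
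corresponds to the upward closure of the product of the two subsets. Since
$aQbQ=abQ$, prime ideals are completely prime. They correspond to the
complements of the convex submonoids not containing $0$. Theorem~\ref{main-zero}
therefore gives the following.

\begin{cor}\label{ideals}
For every right invariant right chain ring $Q$ and every field $k$, the ordered
monoid of all ideals of $Q$ is isomorphic to that of a factor ring of a right
invariant right chain domain which is a $k$-algebra.
\end{cor}

For comparison, a commutative chain ring need not itself be a factor ring of a
commutative valuation domain \cite{FS}.

We close with a family of examples. Let $\Lambda$ be a linearly ordered set,
and let $\Gamma_i$ be a nonzero subgroup of $\mathbb R$ for each $i\in\Lambda$.
Let $H_\Lambda$ consist of all finitely supported functions $f$ on $\Lambda$
with $0\leq f(i)\in\Gamma_i$. We multiply them in the way Cantor normal forms of
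ordinals are added. The zero function is the identity, and if $j$ is the
greatest element of the support of $g$, then
$$
(fg)(i)=
\begin{cases}
f(i)&\text{if }i>j,\\
f(j)+g(j)&\text{if }i=j,\\
g(i)&\text{if }i<j.
\end{cases}
$$
This operation is associative. The index $j$ is the greatest one at which $f$
and $fg$ differ, so $g$ is determined by $f$ and $fg$. The relation $\leq$ is
the lexicographic order, decided at the greatest index where two functions
differ, and $g\leq fg$. Thus $H_\Lambda$ is a holoid. As each $\Gamma_i$ is
Archimedean, its convex submonoids are the sets
$\{f\colon\operatorname{supp}f\subseteq\Lambda_0\}$, for $\Lambda_0$ a downward
closed subset of $\Lambda$. If $f$ belongs to such a submonoid and $g$ does not,
then $fg=g$. Applying Theorem~\ref{main}, we obtain our last result.

\begin{cor}
For every field $k$, every linearly ordered set $\Lambda$ and every choice of
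the groups $\Gamma_i$, there is a right invariant right chain domain $R$ which
is a $k$-algebra with $H(R)\cong H_\Lambda$. Its chain of prime ideals is
anti-isomorphic to the chain of downward closed subsets of $\Lambda$, and
$abR=bR$ whenever some prime ideal contains $b$ but not $a$.
\end{cor}

When $\Lambda$ is well-ordered and every $\Gamma_i$ is $\mathbb Z$, the monoid
$H_\Lambda$ is the additive monoid of ordinals below $\omega^\Lambda$, which is
the case realized by Jategaonkar \cite{Jat}.

\begin{thebibliography}{99}

\bibitem{Bru} H.H. Brungs, \emph{Generalized discrete valuation rings}, Canad.
J. Math. \textbf{21} (1969), 1404--1408.

\bibitem{BT81} H.H. Brungs, G. T\"orner, \emph{Right chain rings and the
generalized semigroup of divisibility}, Pacific J. Math. \textbf{97} (1981),
293--305.

\bibitem{BT87} H.H. Brungs, G. T\"orner, \emph{Right invariant right holoids},
Comm. Algebra \textbf{15} (1987), 985--1000.

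\bibitem{BT89} H.H. Brungs, G. T\"orner, \emph{A structure theorem for right
invariant right holoids}, Semigroup Forum \textbf{39} (1989), 39--50.

\bibitem{BT98} H.H. Brungs, G. T\"orner, \emph{Ideal theory of right cones and
associated rings}, J. Algebra \textbf{210} (1998), 145--164.

\bibitem{BT02} H.H. Brungs, G. T\"orner, \emph{Left valuation rings, left cones,
and a question of Frege's}, in: Fields Inst. Commun. \textbf{32}, Amer. Math.
Soc., Providence, 2002.

\bibitem{Coh} P.M. Cohn, \emph{Skew Fields. Theory of General Division Rings},
Cambridge University Press, Cambridge, 1995.

\bibitem{DM} N. Dershowitz, Z. Manna, \emph{Proving termination with multiset
orderings}, Comm. ACM \textbf{22} (1979), 465--476.

\bibitem{DGH} N.I. Dubrovin, J. Gr\"ater, T. Hanke, \emph{Complexity of elements
in rings}, Algebr. Represent. Theory \textbf{6} (2003), 33--45.

\bibitem{Fuc} L. Fuchs, \emph{Partially Ordered Algebraic Systems}, Pergamon
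Press, Oxford, 1963.

\bibitem{FS} L. Fuchs, S. Shelah, \emph{Kaplansky's problem on valuation rings},
Proc. Amer. Math. Soc. \textbf{105} (1989), 25--30.

\bibitem{Gra} J. Gr\"ater, \emph{Free division rings of fractions of crossed
products of groups with Conradian left-orders}, Forum Math. \textbf{32} (2020),
739--772; arXiv:1910.07021.

\bibitem{Hug} I. Hughes, \emph{Division rings of fractions for group rings},
Comm. Pure Appl. Math. \textbf{23} (1970), 181--188.

\bibitem{Jat} A.V. Jategaonkar, \emph{A counter-example in ring theory and
homological algebra}, J. Algebra \textbf{12} (1969), 418--440.

\bibitem{Kru} W. Krull, \emph{Allgemeine Bewertungstheorie}, J. Reine Angew.
Math. \textbf{167} (1932), 160--196.

\bibitem{Lew} J. Lewin, \emph{Fields of fractions for group algebras of free
groups}, Trans. Amer. Math. Soc. \textbf{192} (1974), 339--346.

\bibitem{Mal} A.I. Malcev, \emph{On the embedding of group algebras in division
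algebras}, Dokl. Akad. Nauk SSSR \textbf{60} (1948), 1499--1501.

\bibitem{Neu} B.H. Neumann, \emph{On ordered division rings}, Trans. Amer. Math.
Soc. \textbf{66} (1949), 202--252.

\bibitem{Rum} W. Rump, \emph{$L$-algebras, self-similarity, and $\ell$-groups},
J. Algebra \textbf{320} (2008), 2328--2348.

\bibitem{Sho} T.S. Shores, \emph{On generalized valuation rings}, Michigan Math.
J. \textbf{21} (1974), 405--409.

\end{thebibliography}

\end{document}
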